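\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Cluster Size Threshold for Clustering\\ with Limited Distance Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider partitioning $n$ points of an unknown metric space into $k$ clusters, using queries that each reveal the distances from one point to all others. Voevodski, Balcan, R\"oglin, Teng and Xia showed that under $(1+\alpha,\epsilon)$-approximation stability for $k$-median, $O(k)$ queries give error below $\epsilon$ if every target cluster has at least $(4+51/\alpha)\epsilon n$ points. We determine how large the clusters have to be. For every $\alpha<1$ there is a sharp threshold at $\epsilon n/\alpha$. For any fixed $\gamma>0$, if the optimal clusters have at least $(1+\gamma)\epsilon n/\alpha$ points, we obtain error below $\epsilon$ with $O(k)$ queries in $O(nk)$ time. In particular, target clusters of size $(1+(1+\gamma)/\alpha)\epsilon n$ suffice. If clusters of size $(1-\gamma)\epsilon n/\alpha$ are allowed, then $\Omega(\log n)$ queries are needed even for error below $(1-\gamma)\epsilon/\alpha$. With no assumption on the sizes, $O(k)$ queries give error $O(\epsilon/\alpha)$ for $\alpha\le1$, and error below $\epsilon$ for every fixed $\alpha>1$.
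\end{abstract}

\section{Introduction}

Most clustering algorithms start from the matrix of all pairwise distances. For a large dataset, filling in this matrix can cost more than everything that follows. It is therefore useful to know how little of it is needed to find an accurate clustering.

\citet{vbrtx10,vbrtx12} studied this question for \emph{one versus all} queries. Such a query names a point, called a landmark, and returns its row of the distance matrix, much as a sequence database search does in biology. They assume the $(1+\alpha,\epsilon)$-property of \citet{bbg}: every clustering whose $k$-median cost is within a factor $1+\alpha$ of optimal differs from an unknown target clustering on less than an $\epsilon$ fraction of the $n$ points. Their main theorem gives error below $\epsilon$ with probability $1-\delta$, using $O(k+\ln\frac1\delta)$ queries and $O((k+\ln\frac1\delta)n\log n)$ time. It requires every target cluster to have at least $(4+51/\alpha)\epsilon n$ points, and they leave smaller clusters as an open problem.

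Our main contribution is the exact cluster size at which this guarantee becomes possible. Let $\alpha<1$ and fix $\gamma>0$. If every cluster of an optimal $k$-median solution has at least $(1+\gamma)\epsilon n/\alpha$ points, we reach error below $\epsilon$ with $O(k+\ln\frac1\delta)$ queries in time $O((k+\ln^2\frac1\delta)n)$ (Theorem~\ref{thm:main}). For target clusters, this replaces $4+51/\alpha$ by $1+(1+\gamma)/\alpha$. On the other side, there are instances whose target is optimal and has clusters of size at least $(1-\gamma)\epsilon n/\alpha$, on which $o(\log n)$ queries leave error at least $(1-\gamma)\epsilon/\alpha$ (Theorem~\ref{thm:lower}). So the size assumption cannot be removed, and the achievable error jumps by a factor of about $1/\alpha$ or more at the threshold.

We also treat clusters of arbitrary size. With $O(k+\ln\frac1\delta)$ queries we obtain error $O(\epsilon+\epsilon/\alpha)$ (Theorem~\ref{thm:small}), which the lower bound shows to be of the right order for $\alpha<1$. For fixed $\alpha>1$ the same number of queries gives error below $\epsilon$, in time exponential in the number of queries (Theorem~\ref{thm:large}). These two results follow mostly from known techniques.

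Near the threshold the clusters need not have well separated cores, and distances inside a cluster can be as large as distances between clusters. Our algorithm therefore does not try to identify the centers. It first settles all but a constant number of the clusters, and draws a small sample from what remains. It then lists every explanation of the sample in which the cost is small compared to the margins. Each explanation is confident about the labels of some points. The heart of the proof is that two explanations are never confident about different labels for the same point, so we may follow any of them without knowing which is true.

\smallskip
\noindent{\bf Related Work:~~}
Given all distances, \citet{bbg} obtain error $O(\epsilon+\epsilon/\alpha)$ in general, and error below $\epsilon$ when cluster sizes exceed a constant multiple of $(1+1/\alpha)\epsilon n$. \citet{syz} analyze these algorithms further. \citet{abbww} extend the approach to outliers and distributed data; their centralized algorithm assumes optimal clusters of size $(2+10/\alpha)\epsilon n$ when there are no outliers. \citet{abs} need only target clusters larger than $\epsilon n$, but use all distances and time $n^{O(1/\alpha^2)}k^{O(1/\alpha)}$. Our lower bound shows that their size condition cannot be matched with a number of queries independent of $n$. A landmark algorithm for the min-sum objective is given by \citet{vbrtx11}.

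Coresets and uniform samples give $(1+\alpha)$-approximations to the $k$-median objective, and hence accurate clusterings. In general metrics, however, their size grows with $\log n$ \citep{fl,hjl}. Our algorithm avoids this factor by not approximating the objective closely at all.

We use several ideas from earlier work. The initial solution comes from adaptive sampling \citep{av,adk}, followed by the weighted reduction of \citet{gmmo} and the algorithm of \citet{mp}. We also use the farthest first traversal of \citet{gonzalez}. Lemmas~\ref{lem:margin} and~\ref{lem:smallmargin} are versions of the reassignment argument of \citet{bbg}, and aiming only at the detectable points follows them and \citet{vbrtx10}. The greedy step in Theorem~\ref{thm:small} is modeled on \citet{ckmn}. The lower bound uses the metric with distances $1$ and $3$ that is familiar from hardness proofs for facility location \citep{gk}.

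\section{Preliminaries}

Let $(S,d)$ be a metric space with $n$ points, and let $2\le k<n$. A clustering $C$ is a partition of $S$ into $k$ sets. We allow empty sets, which matters only for Theorem~\ref{thm:small} and its lemma. The $k$-median cost is $\Phi(C)=\sum_i\min_{c\in C_i}\sum_{x\in C_i}d(x,c)$, summed over the nonempty clusters, and $\OPT$ is its minimum. For $A\subseteq S$ we write $d(x,A)=\min_{a\in A}d(x,a)$ and $\Psi(A)=\sum_{x\in S}d(x,A)$. We compare clusterings by
\[
\dist(C,C')=\min_{\pi}\frac1n\sum_{i=1}^k|C_i\setminus C'_{\pi(i)}|,
\]
where $\pi$ ranges over permutations. The \emph{error} of $C$ is its distance to the target clustering $C_T$, and $C$ is \emph{$\epsilon$-close} to $C_T$ if its error is less than $\epsilon$.

\begin{definition}[\citealp{bbg}]
The instance has the $(1+\alpha,\epsilon)$-property if every clustering $C$ with $\Phi(C)\le(1+\alpha)\OPT$ is $\epsilon$-close to $C_T$.
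\end{definition}

In the upper bounds we take $m=\epsilon n$ to be an integer. Rounding $\epsilon n$ up changes neither the property nor the meaning of $\epsilon$-close. The failure probability satisfies $e^{-n}\le\delta\le1/2$.

Fix an optimal clustering $C^*$ with centers $c_1^*,\dots,c_k^*$. Every point belongs to the cluster of a nearest center. Let $w(x)$ and $w_2(x)$ be the distances from $x$ to its nearest and second nearest centers, and let $\mu(x)=w_2(x)-w(x)$ be the \emph{margin} of $x$. We write $w(A)$ and $\mu(A)$ for sums over $A$. If $x\in C_i^*$ and $y\in C_j^*$ with $i\ne j$, then $\mu(x)\le d(x,y)+w(y)-w(x)$, and symmetrically for $y$. Hence
\begin{equation}\label{eq:sep}
\mu(x)+\mu(y)\le2d(x,y).
\end{equation}
Also $\mu(x)\le d(c_i^*,c_j^*)$ for all $j\ne i$, so a center has the largest margin in its cluster. We put $\Delta=\alpha\OPT/m$ and call $x$ \emph{detectable} if $\mu(x)>\Delta$.

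All our algorithms begin with the following standard step, proved in Appendix~A.

\begin{lemma}\label{lem:init}
There is an absolute constant $\beta$ and a procedure Initial-Centers$(\delta)$ that makes $O(k+\ln\frac1\delta)$ queries, takes time $O((k+\ln\frac1\delta)n)$, and returns a set $F$ of $k$ landmarks such that $\OPT\le\Psi(F)\le\beta\,\OPT$ with probability at least $1-\delta$.
\end{lemma}

\section{Clustering at the Size Threshold}

\begin{algorithm}[H]
\caption{Threshold-Clustering$(S,k,\alpha,\epsilon,\gamma,\delta)$}
\label{alg:main}
\begin{algorithmic}
\STATE $s=\lceil(1+\gamma)m/\alpha\rceil$; \ $\eta=\gamma/20$; \ $r=\min\{k,\lceil4\beta/\eta^2\rceil\}$; \ $T=\lceil62\ln\frac2\delta\rceil$;
\STATE $F=$ \textbf{Initial-Centers}$(\delta/2)$;
\STATE $\tau=\eta\Psi(F)/(\beta s)$; \ $K=2\Psi(F)/(\eta s)$;
\STATE $(H,U)=$ \textbf{Reduce}$(F)$;
\FOR{$a=1$ to $T$}
\STATE $\ell_a=$ \textbf{Label-Points}$(H,U)$, a map from $S$ to $\{0,\dots,r\}$;
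\ENDFOR
\STATE $\ell=$ \textbf{Vote}$(\ell_1,\dots,\ell_T)$;
\STATE Make one cluster for each of the labels $1,\dots,r$ of $\ell$;
\STATE Divide the points with label $0$ into $k-r$ clusters by their nearest landmark in $H$;
\RETURN these $k$ clusters;
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} calls three further procedures, which we now describe. A procedure that cannot carry out one of its steps returns an arbitrary answer.

\emph{Reduce} settles $k-r$ of the clusters. For $l\in F$ let $B_l=\{x\in S: d(x,l)\le\tau\}$, and call $l$ \emph{heavy} if $|B_l|\ge(1-2\eta)s$. The set $H$ consists of $k-r$ heavy landmarks. The first is arbitrary, and each later one is as far as possible from those already chosen. To form $U$, take every point that lies in no ball, add $\min\{s,|B_l|\}$ points of $B_l$ for each $l\in F\setminus H$, and then delete all points in the balls around $H$. The label $0$ stands for the clusters that meet $H$. If $H$ is empty, this label and all terms involving $H$ are omitted, and the numbers $\kappa$ below are zero.

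\emph{Label-Points} draws $h=\lceil c_0\eta^{-9}\rceil$ independent uniform points of $U$ and queries them, where $c_0$ is a large absolute constant. A point is \emph{remote} if its average distance to its $s$ nearest points in $S$, itself included, exceeds $K$. Let $Y$ be the draws that are not remote, with repeated draws treated as different elements. Put
\[
\lambda=h/|U|,\qquad q=\lceil(1-2\eta)\lambda s\rceil .
\]

A \emph{candidate} $f$ consists of a partition of $Y$ into classes $Y_0^f,\dots,Y_r^f$, a weight $\omega_f(y)$ for each $y\in Y$, and a number $\kappa_f$. The weights and $\kappa_f$ are multiples of $\tau q/h$ in $[0,2K]$. Here $\omega_f(y)$ is a guess of $w(y)$, and $\kappa_f$ is a guess of the largest $w(l)$ with $l\in H$. These guesses give upper and lower estimates of the distance from any $x\in S$ to the centers:
\begin{align*}
f_i^+(x)&=\min_{y\in Y_i^f}\big(d(x,y)+\omega_f(y)\big),\qquad
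f_i^-(x)=\max_{y\in Y_i^f}\big(d(x,y)-\omega_f(y)\big)\qquad(1\le i\le r),\\
f_0^+(x)&=\min\Big\{d(x,H)+\kappa_f,\ \min_{y\in Y_0^f}\big(d(x,y)+\omega_f(y)\big)\Big\},\qquad
f_0^-(x)=d(x,H)-\kappa_f .
\end{align*}
The \emph{scale} of $f$ is $R_f=\kappa_f+\frac1q\sum_{y\in Y}\omega_f(y)$. The estimated margin of $y\in Y_i^f$ is
\[
b_f(y)=\begin{cases}
\min_{j\ne0}f_j^+(y)-\omega_f(y)&\text{if }i=0,\\[2pt]
\min\big\{\min_{j\ne i}f_j^+(y)-\omega_f(y),\ \ 2d(y,H)-R_f\big\}&\text{if }i\ge1.
\end{cases}
\]
We call $f$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $|Y_i^f|\ge q$ for $1\le i\le r$;
\item[(A2)] $f_i^-(y)\le\omega_f(y)$ for $0\le i\le r$ and $y\in Y_i^f$;
\item[(A3)] the average of $b_f$ over any $q$ elements of $Y$ is greater than $R_f$.
\end{enumerate}
Condition (A2) says that $d(y,z)\le\omega_f(y)+\omega_f(z)$ within each class $i\ge1$, and that $d(y,H)\le\omega_f(y)+\kappa_f$ in class $0$. Condition (A3) extends by averaging to sets of more than $q$ elements.

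We say that $f$ \emph{claims} $x\in S$ for label $i$ if
\[
\Gamma_i^f(x):=\min_{j\ne i}f_j^+(x)-f_i^-(x)>R_f .
\]
Candidates $f$ and $g$ are \emph{aligned} if the number of elements that they label differently is less than $|Y_i^f\cap Y_i^g|$ for every $1\le i\le r$. Label-Points lists the admissible candidates, picks one as a reference, and renumbers the classes $1,\dots,r$ of the others to align them with it. It gives each point a label for which some admissible candidate claims it, or an arbitrary label if there is none. All these computations use only distances to landmarks.

\emph{Vote} combines labelings that may be numbered differently. For each ordered pair $(a,b)$ it finds a permutation $\pi_{ab}$ of the labels, fixing $0$, that minimizes the number of points with $\pi_{ab}(\ell_a(x))\ne\ell_b(x)$. It picks the index $e$ that maximizes the number of pairs $(a,b)$ with $\pi_{be}\pi_{ab}=\pi_{ae}$. It then gives $x$ the most frequent label among $\pi_{1e}(\ell_1(x)),\dots,\pi_{Te}(\ell_T(x))$.

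\begin{theorem}\label{thm:main}
Let $0<\alpha,\gamma\le1$. Suppose that $(S,d)$ has the $(1+\alpha,\epsilon)$-property, and that every cluster of some optimal $k$-median clustering has at least $(1+\gamma)\epsilon n/\alpha$ points. Then Threshold-Clustering returns a clustering that is $\epsilon$-close to $C_T$ with probability at least $1-\delta$. It makes $O(k+\gamma^{-9}\ln\frac1\delta)$ one versus all queries and takes time $O(nk)+2^{\poly(1/\gamma)}\,n\ln^2\frac1\delta$.
\end{theorem}

Since $C^*$ and $C_T$ differ on fewer than $\epsilon n$ points, the size hypothesis holds whenever the target clusters have at least $(1+(1+\gamma)/\alpha)\epsilon n$ points. The property for $\alpha>1$ implies the property for $\alpha=1$. So the case $\gamma=1$ already covers every instance covered by the theorem of \citet{vbrtx10}.

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:main}, and that $F$ satisfies the bound in Lemma~\ref{lem:init}. Every cluster of $C^*$ then has at least $s$ points. With $R=\OPT/s$ we have
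\begin{equation}\label{eq:par}
\Delta\ge(1+20\eta)R,\qquad \tau\le\eta R,\qquad K\ge2R/\eta,\qquad m\le(1-10\eta)s,\qquad\eta\le\tfrac1{20}.
\end{equation}
We first show that it is enough to classify the detectable points, and then analyze the reduction and the sample. Next we show that the true labeling gives an admissible candidate, and that admissible candidates do not contradict each other. The theorem follows by analyzing the vote.

\begin{lemma}\label{lem:margin}
Any $m$ points have total margin greater than $m\Delta$, so fewer than $m$ points are undetectable. Any clustering that agrees with $C^*$ on the detectable points is $\epsilon$-close to $C_T$.
\end{lemma}

\begin{proof}
Number the clusters of $C_T$ by a best matching with $C^*$. Let $B$ be the set of points on which the two disagree, so $|B|<m$. Let $Z$ be a set of $m-|B|$ points outside $B$ with the least total margin. Every cluster has a point outside $B\cup Z$, and a center has the largest margin in its cluster. We may therefore choose $Z$ to contain no center.

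Move each point of $Z$ to the nearest center other than its own. The new clustering costs at most $\OPT+\mu(Z)$. Under the given matching it disagrees with $C_T$ on exactly $m$ points. Any other matching changes at least two indices, and so gives at least $2s-m\ge m$ disagreements. The property now implies $\mu(Z)>\alpha\OPT=m\Delta$.

Any $m$ points include $m-|B|$ points outside $B$, which gives the first statement. It also follows that fewer than $m-|B|$ points outside $B$ are undetectable, which gives the second.
\end{proof}

\begin{lemma}\label{lem:reduce}
Reduce finds $k-r$ heavy landmarks, and they lie in different clusters of $C^*$. Moreover:
\begin{enumerate}
\item[(a)] $\mu(l)>\Delta-2\tau$ for $l\in H$, and $w(l)+w(l')<\Delta$ for distinct $l,l'\in H$;
\item[(b)] $w(l)\le\tau+\dfrac{\OPT-w(U)}{(1-2\eta)s}$ for $l\in H$;
\item[(c)] every cluster of $C^*$ that avoids $H$ has at least $s$ points in $U$, and $|U|=O(s/\eta^2)$.
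\end{enumerate}
\end{lemma}

\begin{proof}
Let $l$ be heavy. Its ball has at least $m$ points, so it contains a detectable point. Since $4\tau<\Delta$, the whole ball lies in the cluster of that point, and $\mu(l)>\Delta-2\tau$. Averaging $w(l)\le\tau+w(x)$ over $x\in B_l$ gives
\begin{equation}\label{eq:heavy}
w(l)\le\tau+\frac{w(B_l)}{(1-2\eta)s}.
\end{equation}
Two heavy landmarks with disjoint balls therefore satisfy
\[
w(l)+w(l')\le2\tau+R/(1-2\eta)\le(1+5\eta)R<\Delta-2\tau .
\]
It follows that heavy landmarks in the same cluster are less than $\Delta-2\tau$ apart, whether or not their balls meet. By \eqref{eq:sep}, heavy landmarks in different clusters are more than $\Delta-2\tau$ apart. So the traversal visits every cluster that contains a heavy landmark before it repeats one.

Call $C_i^*$ cheap if $\sum_{x\in C_i^*}(w(x)+d(x,F))\le\eta s\tau/2$. In a cheap cluster, averaging gives $d(c_i^*,F)\le\tau/2$, and at most $\eta s$ points have $w(x)>\tau/2$. The landmark nearest to $c_i^*$ is then heavy and lies in $C_i^*$. The number of clusters that are not cheap is at most $2\Psi(F)/(\eta s\tau/2)=4\beta/\eta^2$. This proves the first statement and (a). Part (b) follows from \eqref{eq:heavy}, because $B_l$ is disjoint from $U$.

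A cluster that avoids $H$ also avoids the balls around $H$. If it meets another ball with at least $s$ points, then it contains that ball, and $s$ of those points are in $U$. Otherwise the whole cluster is in $U$. Finally, $|U|\le\Psi(F)/\tau+rs=O(s/\eta^2)$.
\end{proof}

Number the clusters so that $C_1^*,\dots,C_r^*$ are those that avoid $H$. Define the true labeling by $\ell^*(x)=i$ for $x\in C_i^*$ with $i\le r$, and $\ell^*(x)=0$ otherwise.

\begin{lemma}\label{lem:sample}
Every $y\in Y$ has $w(y)\le K+R$. With probability at least $0.99$, all of the following hold:
\begin{enumerate}
\item[(a)] each of $C_1^*,\dots,C_r^*$ contains at least $q$ elements of $Y$;
\item[(b)] $w(Y)\le\lambda\,(w(U)+\eta\OPT)$;
\item[(c)] any $q$ elements of $Y$ have average margin at least $(1+16\eta)R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the average distance from $x$ to its $s$ nearest points. Comparing with $s$ points of the cluster of $x$ gives $\rho(x)\le w(x)+R$. Averaging $w(x)\le d(x,z)+w(z)$ over the $s$ nearest points gives $w(x)\le\rho(x)+R$. This proves the first statement. It also shows that remote points have $w(x)>K-R\ge R/\eta$, so there are at most $\eta s$ of them.

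Let $\theta$ be the $m$th smallest margin in $S$, and write $t_+=\max\{t,0\}$. By Lemma~\ref{lem:margin}, $\theta>\Delta$ and $\sum_{x\in S}(\theta-\mu(x))_+\le m(\theta-\Delta)$.

Consider the indicators of $C_1^*,\dots,C_r^*$ and the functions $w/(2K)$ and $(\theta-\mu)_+/\theta$, each set to zero on remote points. These $r+2$ functions take values in $[0,1]$. Put $\xi=\eta^2s/(4\beta|U|)=\Omega(\eta^4)$. By Hoeffding's inequality, their sums over the $h$ draws are all within $\xi h$ of their expectations, except with probability at most $2(r+2)e^{-2\xi^2h}$. This is at most $0.01$ when $c_0$ is large enough. Note that $\xi h\le\eta\lambda s$ and $2K\xi h\le\eta\lambda\OPT$.

Each indicator has expected sum at least $(1-\eta)\lambda s$, which gives (a). The expectation of $w(Y)$ is at most $\lambda w(U)$, which gives (b). For (c), the total margin of any $q$ elements is at least
\[
q\theta-\sum_{y\in Y}(\theta-\mu(y))_+\ \ge\ (q-\lambda m-\eta\lambda s)\theta+\lambda m\Delta\ \ge\ (q-\eta\lambda s)\Delta\ \ge\ (1-2\eta)q\Delta .
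\]
Here the coefficient of $\theta$ is nonnegative by \eqref{eq:par}. Finally, $(1-2\eta)(1+20\eta)\ge1+16\eta$.
\end{proof}

\begin{lemma}\label{lem:true}
If (a)--(c) of Lemma~\ref{lem:sample} hold, then some admissible candidate claims every detectable point $x$ for the label $\ell^*(x)$.
\end{lemma}

\begin{proof}
Let $f$ partition $Y$ according to $\ell^*$. Obtain $\omega_f(y)$ and $\kappa_f$ by rounding $w(y)$ and $\max_{l\in H}w(l)$ up to multiples of $\tau q/h\le\tau$. These values are at most $2K$. By Lemmas~\ref{lem:reduce}(b) and~\ref{lem:sample}(b),
\[
R_f\le3\tau+\frac{\OPT-w(U)}{(1-2\eta)s}+\frac{w(U)+\eta\OPT}{(1-2\eta)s}\le(1+7\eta)R<\Delta-2\tau .
\]
Let $\varphi_i(x)=d(x,c_i^*)$ for $1\le i\le r$, and $\varphi_0(x)=\min_{j>r}d(x,c_j^*)$. The triangle inequality gives $f_i^-\le\varphi_i\le f_i^+$ for every label $i$. For $i=0$ this uses the fact that $H$ has exactly one landmark in each $C_j^*$ with $j>r$, within $\kappa_f$ of its center.

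If $\ell^*(x)=i$, then $\varphi_i(x)=w(x)$ and $\varphi_j(x)\ge w_2(x)$ for $j\ne i$. This proves (A2), and shows that $\Gamma_i^f(x)\ge\mu(x)$. So every detectable point is claimed for its true label.

Condition (A1) is Lemma~\ref{lem:sample}(a). For (A3), take $y\in Y_i^f$. We have $\min_{j\ne i}f_j^+(y)-\omega_f(y)\ge\mu(y)-\tau$. If $i\ge1$, then \eqref{eq:sep} and Lemma~\ref{lem:reduce}(a) give $2d(y,H)\ge\mu(y)+\Delta-2\tau\ge\mu(y)+R_f$. Hence $b_f(y)\ge\mu(y)-\tau$ in all cases. By Lemma~\ref{lem:sample}(c), the average of $b_f$ over any $q$ elements is at least $(1+15\eta)R>R_f$.
\end{proof}

The next lemma is the main step. It uses only the definition of admissibility, and it loses no constant factor, which is why the threshold comes out sharp.

\begin{lemma}\label{lem:two}
Let $f$ and $g$ be admissible. The classes $1,\dots,r$ of one of them can be renumbered so that they are aligned, and no point is claimed by $f$ for one label and by $g$ for another.
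\end{lemma}

\begin{proof}
By symmetry assume $R_g\le R_f$.

\emph{Matching the classes.} We show that each $Y_i^f$ with $i\ge1$ contains a strict majority of some $Y_j^g$ with $j\ge1$. Suppose it does not. Take $q$ elements of $Y_i^f$, and let $z$ be the number of them in $Y_0^g$. The other $q-z$ can be paired with distinct partners that lie in the same $g$-class and outside $Y_i^f$. For such a pair, $b_f(y)\le d(y,y')+\omega_f(y')-\omega_f(y)$, and symmetrically for $y'$. By (A2) for $g$,
\[
b_f(y)+b_f(y')\le2d(y,y')\le2\omega_g(y)+2\omega_g(y').
\]
Each of the $z$ unpaired elements has $b_f(y)\le2d(y,H)-R_f\le2\omega_g(y)+2\kappa_g-R_f$. Summing over all $2q-z\ge q$ elements and using (A3) for $f$, we get
\[
(2q-z)R_f<2\sum_{y\in Y}\omega_g(y)+2z\kappa_g-zR_f\le2qR_g-zR_f ,
\]
which contradicts $R_g\le R_f$.

Two different classes cannot both contain a strict majority of $Y_j^g$. We can therefore renumber so that $P_i=Y_i^f\cap Y_i^g$ has more than $q/2$ elements for each $1\le i\le r$. Let $W$ be the set of elements that $f$ and $g$ now label differently.

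\emph{Bounding a disagreement.} Write $\omega=\omega_f+\omega_g$, $b=b_f+b_g$ and $D=R_f+R_g$. Define
\[
e_0=\kappa_f+\kappa_g,\qquad e_i=\min_{y\in P_i}\omega(y)\quad(1\le i\le r),\qquad G=\sum_{i=0}^re_i .
\]
For every label $i$, both $f_i^+-g_i^-$ and $g_i^+-f_i^-$ are at most $e_i$ everywhere. For $i\ge1$, use the element of $P_i$ that attains $e_i$ in both estimates; for $i=0$, use the terms with $d(x,H)$. So for $i\ne j$ and every $x\in S$,
\begin{equation}\label{eq:conflict}
\Gamma_i^f(x)+\Gamma_j^g(x)\le f_j^+(x)-f_i^-(x)+g_i^+(x)-g_j^-(x)\le G .
\end{equation}
By (A2), $b_f\le\Gamma_i^f$ on $Y_i^f$, and likewise for $g$. Hence $b\le G$ on $W$.

Let $p=\min\{q,|P_1|,\dots,|P_r|\}$ and $t=q-p$, so that $t<p$. It remains to prove $G\le D$ and $|W|<p$. The first inequality excludes conflicting claims by \eqref{eq:conflict}, and the second gives alignment. We will use the identity $qD=qe_0+\sum_{y\in Y}\omega(y)$, and the fact that the sum of $b$ over any $q$ elements exceeds $qD$.

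\emph{The case $t=0$.} Every $P_i$ has at least $q$ elements, so the identity gives $G\le D$. Then $b\le D$ on $W$, and so $|W|<q=p$.

\emph{The case $t>0$.} Choose $i\ge1$ with $|P_i|=p$. The sets $Y_i^f\setminus P_i$ and $Y_i^g\setminus P_i$ are disjoint subsets of $W$, each with at least $t$ elements. Let $u$ and $v$ minimize $\omega$ on the first and second of them, and put $E=\omega(u)+\omega(v)$. The identity gives
\begin{equation}\label{eq:cost}
pG+tE\le qD .
\end{equation}
An element $y\in P_i$ is in the same $g$-class as $v$ but in a different $f$-class, and the reverse holds for $u$. By (A2),
\begin{align*}
b_f(y)&\le d(y,v)+\omega_f(v)-\omega_f(y)\le\omega(v)+\omega_g(y)-\omega_f(y),\\
b_g(y)&\le d(y,u)+\omega_g(u)-\omega_g(y)\le\omega(u)+\omega_f(y)-\omega_g(y).
\end{align*}
Hence $b\le E$ on $P_i$. Summing $b$ over $P_i$ and $t$ elements of $W$ gives $pE+tG>qD$. Comparing with \eqref{eq:cost} gives $(p-t)(E-G)>0$. So $E>G$, and \eqref{eq:cost} yields $G\le D$. If $|W|\ge p$, then summing $b$ over $p$ elements of $W$ and $t$ elements of $P_i$ gives $pG+tE>qD$, contradicting \eqref{eq:cost}.
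\end{proof}

The algorithm aligns candidates through a reference, so we must check that this gives the same numbering as Lemma~\ref{lem:two}.

\begin{lemma}\label{lem:three}
If admissible candidates $f$ and $g$ are both aligned with the reference, then they do not claim any point for different labels.
\end{lemma}

\begin{proof}
Call a bijection between the classes of two candidates an alignment if it fixes $0$ and renumbering by it makes them aligned. Take any three candidates, not necessarily distinct, and an alignment for each of the three pairs. We show that the alignments are consistent under composition.

Choose the pair with the largest number $M$ of differently labeled elements. Suppose its alignment differs from the composition through the third candidate. Then the two bijections differ on at least two nonzero classes. In each of these classes, more than $M$ elements are labeled in agreement with the direct alignment. Each such element must be labeled differently by one of the other two pairs. Those pairs have at most $2M$ such elements together, a contradiction.

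Apply this to $f$, $g$ and the reference. It shows that the renumbering given by Lemma~\ref{lem:two} for $f$ and $g$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initial-Centers fails with probability at most $\delta/2$; assume that it does not. Call run $a$ of Label-Points successful if $\ell_a=\psi_a\ell^*$ on the detectable points, for some permutation $\psi_a$ fixing $0$. By Lemmas~\ref{lem:sample}--\ref{lem:three}, the runs succeed independently, each with probability at least $0.99$. By Hoeffding's inequality, at least $0.9T$ of them succeed, except with probability $e^{-2(0.09)^2T}\le\delta/2$.

If runs $a$ and $b$ succeed, then $\psi_b\psi_a^{-1}$ leaves fewer than $m$ disagreements between them, while every other permutation leaves at least $2s-m>m$. So $\pi_{ab}=\psi_b\psi_a^{-1}$. A successful index $e$ therefore has at least $0.81T^2$ pairs with $\pi_{be}\pi_{ab}=\pi_{ae}$, and so does the index $e$ that Vote picks. At most $0.19T^2$ pairs involve a failed run. Thus at least $0.62T^2$ pairs of successful runs satisfy $\pi_{be}\psi_b=\pi_{ae}\psi_a$. Some $a$ occurs in at least $0.62T$ of these pairs. More than half of the votes then use the same permutation of $\ell^*$, so $\ell$ equals that permutation of $\ell^*$ on all detectable points.

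Now let $x$ be detectable with label $0$, and let $l\in H$ be the landmark in its optimal cluster. For any other $l'\in H$, Lemma~\ref{lem:reduce}(a) gives
\[
d(x,l')-d(x,l)\ge\mu(x)-w(l)-w(l')>0 .
\]
So the output agrees with $C^*$ on all detectable points, and it is $\epsilon$-close to $C_T$ by Lemma~\ref{lem:margin}. The number of queries is $O(k+\ln\frac1\delta)+Th$. The running time is analyzed in the next section.
\end{proof}

\section{Implementation of Threshold-Clustering}

Initial-Centers takes time $O((k+\ln\frac1\delta)n)$. The balls, the traversal, the set $U$, and each point's nearest landmark in $H$ are computed from the rows of $F$ in time $O(nk)$.

In Label-Points we test each draw for remoteness in time $O(n)$ by linear time selection. Each weight has $O(Kh/(\tau q))=O(h/\eta^2)$ possible values, and both $h$ and $r$ are $\poly(1/\gamma)$. So there are $2^{\poly(1/\gamma)}$ candidates. We test (A3) on the $q$ smallest values of $b_f$, and we find alignments by trying all $r!$ permutations. Given $d(x,H)$, testing a claim on $x$ takes time $\poly(1/\gamma)$. One run therefore takes time $2^{\poly(1/\gamma)}n$, independently of $k$.

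For each pair of runs, Vote counts in one pass how many points receive each pair of labels, and then tries all permutations. Choosing $e$ takes time $O(rT^3)$. Since $T=O(n)$, the total time is $O(nk)+2^{\poly(1/\gamma)}nT^2$, as claimed.

\section{A Matching Lower Bound}

Just below the threshold, the distances between ordinary points can carry no information at all. The clustering is then determined by two centers, which can be hidden among many decoys.

\begin{theorem}\label{thm:lower}
Fix $k\ge3$, $0<\alpha,\gamma<1$ and $0<\epsilon\le\alpha/k$, and let $c=1/(4\ln\frac2{1-\alpha})$. For every randomized algorithm that makes at most $c\ln n$ queries, and all large $n$, there is an $n$-point instance such that:
\begin{enumerate}
\item[(a)] it has the $(1+\alpha,\epsilon)$-property, and $C_T$ is an optimal $k$-median clustering;
\item[(b)] every cluster of $C_T$ has at least $(1-\gamma)\epsilon n/\alpha$ points;
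\item[(c)] the algorithm has error at least $(1-\gamma)\epsilon/\alpha$ with probability $1-o(1)$.
\end{enumerate}
In particular, for $\gamma\le1-\alpha$ the output is $\epsilon$-close to $C_T$ with probability only $o(1)$.
\end{theorem}

\begin{proof}
\emph{The instance.} Let $Z=\lfloor(2-\gamma)\epsilon n/\alpha\rfloor$, $N=\lfloor\sqrt n\rfloor$ and $p=(1-\alpha)/4$. The \emph{main part} consists of $Z$ \emph{clients} and $2N$ \emph{hubs} $(j,+)$ and $(j,-)$, for $1\le j\le N$. The other points are divided evenly into $k-2$ further parts, each of which has at least $\epsilon n/\alpha$ points when $n$ is large. Distances inside a further part are $1/n$, and distances between parts are $10n$.

Choose $J\in\{1,\dots,N\}$ uniformly. For each client $x$ and each $j$, independently draw an entry $A_{xj}\in\{+,-,0\}$. For $j=J$ it is a uniform sign. For $j\ne J$ each sign has probability $p$. The distance from $x$ to the hub $(j,\sigma)$ is $1$ if $A_{xj}=\sigma$, and $3$ otherwise. Any two clients, and any two hubs, are at distance $2$. This is a metric.

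Call the hubs $(J,\pm)$ \emph{planted} and the others \emph{decoys}. For each sign $\sigma$, the target has a cluster containing $(J,\sigma)$ and the clients with $A_{xJ}=\sigma$. The decoys join the positive cluster, and the further parts are the remaining clusters. Then $\Phi(C_T)\le Z+o(n)$.

\emph{Stability.} By Hoeffding's inequality, with probability $1-o(1)$ each sign occurs $Z/2\pm o(n)$ times in column $J$, and each decoy is at distance $1$ from at most $pZ+o(n)$ clients. We show that this event implies (a) and (b). Part (b) is immediate.

Let $C$ be a clustering with $\Phi(C)\le(1+\alpha)\OPT\le(1+\alpha)Z+o(n)$. No cluster of $C$ meets two parts, so the main part has at most two medians. If no median is planted, then all but $2pZ+o(n)$ clients pay at least $2$. If the medians are a planted hub alone, or a planted hub and a decoy, then all but $pZ+o(n)$ clients of the opposite sign pay $3$. In these cases the cost is at least $(2-2p)Z-o(n)$, which is too large because $2-2p>1+\alpha$.

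So the main part has exactly two clusters, each further part is a cluster, and two cases remain. Match the two clusters to the target by the sign of a planted median, and let $e$ be the number of misplaced clients.
\begin{itemize}
\item If both medians are planted, the cost is at least $Z+2e$, so $e\le\alpha Z/2+o(n)$.
\item If one is planted and the other is a client, the cost is at least $3Z/2+e-o(n)$. So $e\le(\alpha-\frac12)Z+o(n)\le\alpha Z/2+o(n)$.
\end{itemize}
Counting the hubs as well, $C$ misplaces at most $(1-\gamma/2)\epsilon n+o(n)<\epsilon n$ points. This proves the property. An optimal clustering costs at most $Z+o(n)$, so it falls in the first case. Since $C_T$ sends every point of the main part to a nearest planted hub, $C_T$ is optimal.

\emph{Queries.} Fix the random choices of the algorithm, and let $t\le c\ln n$ bound its number of queries. We tell it everything except $J$ and $A$. Querying a client reveals a row of $A$, and we let a query to a hub reveal its whole column. Let $\Pr_j$ denote the distribution given $J=j$. Let $\Pr_0$ denote the distribution in which every column is drawn like a decoy column. Let $Q_j$ be the event that column $j$ is queried.

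Before its first query to column $j$, the algorithm has seen at most $t$ entries of that column. Each observed entry is at most $1/(2p)$ times as likely under $\Pr_j$ as under $\Pr_0$, and all other entries have the same distribution under both. Summing over the transcripts that lead to this first query gives $\Pr_j[Q_j]\le(2p)^{-t}\Pr_0[Q_j]$. Therefore
\[
\Pr[Q_J]\le\frac{(2p)^{-t}}N\sum_{j=1}^N{\Pr}_0[Q_j]\le\frac{n^{1/4}\,t}{N}=o(1).
\]

Condition on $J$ and on a complete transcript in which column $J$ is not queried. The output is now fixed, while the signs of the unqueried clients are independent and uniform. Whichever two output clusters are matched to the two signed target clusters, each such client is correct with probability at most $1/2$. By Hoeffding's inequality and a union bound over at most $k^2$ choices, with probability $1-o(1)$ the output misplaces at least $Z/2-o(n)\ge(1-\gamma)\epsilon n/\alpha$ points.

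Thus, with probability $1-o(1)$ over both the instance and the algorithm, (a) and (b) hold and the error is as large as claimed. Averaging gives a single instance that satisfies (a)--(c).
\end{proof}

\section{Clustering Without a Size Assumption}

We now match the general guarantee of \citet{bbg} with few queries. By Theorem~\ref{thm:lower}, for $\alpha<1$ its order cannot be improved with $o(\log n)$ queries.

\begin{theorem}\label{thm:small}
Given $\alpha,\epsilon>0$ and an instance with the $(1+\alpha,\epsilon)$-property, one can find a clustering of error $O(\epsilon+\epsilon/\alpha)$ with probability at least $1-\delta$, using $O(k+\ln\frac1\delta)$ queries and $O((k+\ln\frac1\delta)n)$ time.
\end{theorem}

We need a substitute for Lemma~\ref{lem:margin}. The following is due to \citet{bbg} up to the constant. We include a proof that keeps every median inside its cluster.

\begin{lemma}\label{lem:smallmargin}
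Under the $(1+\alpha,\epsilon)$-property, fewer than $12m$ points have $\mu(x)\le\Delta/2$.
\end{lemma}

\begin{proof}
Call such points weak. Reassigning $2m$ weak points to their next nearest centers adds at most $\alpha\OPT$ to the cost. Any clustering of cost at most $(1+\alpha)\OPT$ differs from $C^*$ on fewer than $2m$ points, since both are $\epsilon$-close to $C_T$.

Suppose $6m$ weak points lie in clusters of size at least two. If a center is weak, then so is its whole cluster. From each such cluster we can therefore select at least a third of its weak points, while taking at most half of the cluster and leaving the center. Move $2m$ of the selected points. The unmoved part of each optimal cluster is still its largest intersection with a new cluster. So the result differs from $C^*$ on at least $2m$ points, a contradiction.

Suppose instead that $6m$ weak points are singleton clusters. Let each point to a nearest other center. A graph with out-degree at most one is $3$-colorable, so we can select $2m$ of these points with none pointing to another. After moving them, the $k$ optimal centers lie in only $k-2m$ clusters. This again gives at least $2m$ disagreements with $C^*$.
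\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $F$ from Lemma~\ref{lem:init}, assume its cost bound, and put $\rho=\alpha\Psi(F)/(40\beta m)\le\Delta/40$. Assign each point to a nearest landmark in $F$, and weight each landmark by its number of points. While landmarks remain, choose a remaining landmark whose ball of radius $4\rho$ contains the largest remaining weight. Make a group of all remaining landmarks within $8\rho$ of it, and remove them. The points assigned to each group form one cluster, so there are at most $k$ clusters. Maintaining the ball weights takes $O(k^2)$ time in total.

Call $x$ good if $\mu(x)>\Delta/2$, $w(x)\le\rho$ and $d(x,F)\le\rho$, and bad otherwise. The number of bad points is at most
\[
b=12m+2\Psi(F)/\rho=(12+80\beta/\alpha)m .
\]
Let $X_i$ be the good points of $C_i^*$, and let $F_i$ be the landmarks to which they are assigned. The set $F_i$ lies within $2\rho$ of $c_i^*$. Different nonempty sets $F_i$ are more than $\Delta/2-4\rho\ge16\rho$ apart, so no group meets two of them.

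Consider the first group that meets $F_i$. If its inner ball of radius $4\rho$ meets $F_i$, then the group contains all of $F_i$, and $X_i$ is kept together. Otherwise the weight in the inner ball comes only from bad points. By the greedy choice this weight is at least $|X_i|$. Different indices $i$ are charged to different groups, so the sets $X_i$ that are not kept together have at most $b$ points in total. The output differs from $C^*$ on at most $2b$ points, and from $C_T$ on fewer than $2b+m$.
\end{proof}

For $\alpha>1$ the obstruction in Theorem~\ref{thm:lower} disappears, because the landmarks themselves can serve as centers.

\begin{theorem}\label{thm:large}
Let $\alpha>1$ and $\zeta=\frac12\min\{1,\alpha-1\}$. Under the $(1+\alpha,\epsilon)$-property, $O(\zeta^{-2}(k+\ln\frac1\delta))$ queries suffice to find a clustering that is $\epsilon$-close to $C_T$ with probability at least $1-\delta$. The time is linear in $n$ and exponential in the number of queries.
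\end{theorem}

\begin{proof}
Let $F$ be the output of Initial-Centers$(\delta/2)$, and assume its cost bound. Query $t=\lceil2\beta\zeta^{-2}(k+\ln\frac2\delta)\rceil$ independent points, drawn with probabilities $d(x,F)/\Psi(F)$. Put
\[
r_i=w(C_i^*)/|C_i^*|,\qquad e_i=|C_i^*|\big(d(c_i^*,F)-(1+\zeta)r_i\big)_+ .
\]
Say that $C_i^*$ is hit if we draw one of its points with $w(x)\le(1+\zeta)r_i$. By Markov's inequality these points form at least a $\zeta/2$ fraction of the cluster. So each draw hits $C_i^*$ with probability at least $\zeta e_i/(2\beta\OPT)$.

A fixed collection of clusters with $\sum e_i>\zeta\OPT$ is entirely missed with probability at most $e^{-t\zeta^2/(2\beta)}$. By a union bound over the $2^k$ collections, the missed clusters have $\sum e_i\le\zeta\OPT$, except with probability $\delta/2$. The set $A$ containing a nearest landmark to each optimal center then has
\[
\Psi(A)\le\OPT+\sum_i|C_i^*|\,d(c_i^*,A)\le(2+2\zeta)\OPT\le(1+\alpha)\OPT .
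\]
We know $\Psi$ exactly for every set of landmarks, so we can find the best set of $k$ landmarks by exhaustive search. Assigning each point to its nearest member gives an $\epsilon$-close clustering by the property.
\end{proof}

\section{Conclusion and Open Questions}

For $\alpha<1$, error below $\epsilon$ can be guaranteed with a number of queries independent of $n$ when the optimal clusters are slightly larger than $\epsilon n/\alpha$, and cannot be guaranteed when they are slightly smaller. Above this threshold, $O(k)$ queries and $O(nk)$ time suffice. For arbitrary sizes the best error is of order $\epsilon/\alpha$. For $\alpha>1$ no size assumption is needed.

The threshold is exact for the sizes of the optimal clusters, and hence for the target when the target is optimal. If only the sizes of an arbitrary target are constrained, our bounds place it between $\epsilon n/\alpha$ and $(1+1/\alpha)\epsilon n$, and we have not closed this gap. The lower bound does not cover $\alpha=1$ or $k=2$. Finally, the enumeration in Label-Points has very large constants and is exponential in $\poly(1/\gamma)$, so our algorithm is not a practical replacement for that of \citet{vbrtx10}. We leave open whether the running time can be made polynomial in $1/\gamma$.

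\section*{Appendix A. The Initial Solution}

We use the following result of \citet{mp}. Given $N$ weighted points in a metric with $\nu$-bit integer distances, a deterministic algorithm finds in time $O(N^2+\nu N)$ a set of $k$ centers whose $k$-median cost is within an absolute constant factor $\beta_0$ of optimal.

\begin{proof}[Proof of Lemma~\ref{lem:init}]
The first step follows \citet{adk}. Start with one arbitrary landmark in $L$. Repeatedly add and query a point drawn with probability $d(x,L)/\Psi(L)$, stopping early if $L=S$. Let $r_i=w(C_i^*)/|C_i^*|$ and $a_i=d(c_i^*,L)$, and call $C_i^*$ covered if $a_i\le2r_i$. By the triangle inequality,
\[
\Psi(L)\le3\OPT+\sum_i|C_i^*|(a_i-2r_i)_+ .
\]
At least half the points of $C_i^*$ have $w(x)\le2r_i$. Each of them is at distance at least $a_i-2r_i$ from $L$, and drawing one covers the cluster. While $\Psi(L)>6\OPT$, each round therefore covers a new cluster with probability at least $(\Psi(L)-3\OPT)/(2\Psi(L))\ge1/4$. This can happen at most $k$ times. So the probability that $\Psi(L)>6\OPT$ after $t$ rounds is at most $\Pr[\mathrm{Bin}(t,1/4)\le k]$, which is at most $\delta$ for some $t=O(k+\ln\frac1\delta)$. Assume that $\Psi(L)\le6\OPT$.

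If $|L|\le k$, add arbitrary landmarks until there are $k$, and return them. Otherwise assign each point to a nearest landmark, and weight each landmark by its number of points, as in \citet{gmmo}. Let $\OPT_L$ be the optimum of this weighted instance with centers in $L$. The optimal centers of $S$ serve it at cost at most $\Psi(L)+\OPT$. Moving them to their nearest landmarks at most doubles this cost, so $\OPT_L\le14\OPT$.

To bound the number of bits, run $k$ steps of the farthest first traversal on $L$, and let $\rho>0$ be the resulting covering radius. There are $k+1$ landmarks at mutual distance at least $\rho$, so $\rho/2\le\OPT_L\le n\rho$. Apply the algorithm of \citet{mp} to the integer metric
\[
d'=\min\big\{\lceil nd/\rho\rceil,\ \lceil4\beta_0n^2\rceil\big\}.
\]
The optimum under $d'$ is at most $(n/\rho)\OPT_L+n\le3(n/\rho)\OPT_L\le3n^2$. So the returned solution $F$ uses no truncated distance, and its weighted cost under $d$ is at most $3\beta_0\OPT_L$. Hence $\Psi(F)\le(6+42\beta_0)\OPT$. Also $\Psi(F)\ge\OPT$, because assigning points to their nearest members of $F$ gives a clustering of cost at most $\Psi(F)$. The total time is $O(nt+|L|^2+|L|\log n)=O(nt)$.
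\end{proof}

\end{document}
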